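# TRANSITION FROM POISSON TO WIGNER–DYSON STATISTICS AT ARBITRARY β: THE CORRELATION FUNCTIONS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

When an integrable quantum system is perturbed, its uncorrelated levels begin to repel and eventually obey Wigner–Dyson statistics. The standard model of this crossover is the Rosenzweig–Porter ensemble [1] at critical coupling,

$$H=A+\frac{\lambda}{N}V. \tag{1.1}$$

Here $A$ is diagonal, with independent entries of density $p$. The $N\times N$ matrix $V$ has weight $\exp(-\frac12\operatorname{tr}V^2)$ and is real symmetric, complex Hermitian or quaternion self-dual ($\beta=1,2,4$, with Kramers pairs counted once). By Dyson's argument [2], the eigenvalues of $H$ are distributed as the solution at time $\tau=\lambda^2/N^2$ of

$$dE_i=db_i+\frac\beta2\sum_{j\ne i}\frac{d\tau}{E_i-E_j},\qquad E_i(0)=A_{ii}, \tag{1.2}$$

where the $b_i$ are independent Brownian motions. This equation defines the model for every $\beta>0$ [3].

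The unitary case is solved. Pandey [4] gave the two-point function, Guhr [5] found integral representations by supersymmetry, and Kunz and Shapiro [6] derived the form factor $S(u)$ and its strong coupling asymptotics. At energy $E$, put

$$\Lambda=\lambda p(E),\qquad \xi=\Lambda^2u^2,\qquad \eta=\pi\beta\Lambda^2|u|. \tag{1.3}$$

The main result of [6], in the form of its Eq. (4.1), is

$$S=\frac{e^{-\xi-\eta}}{\eta}\sum_{k\ge2}k\Big(\frac\eta\xi\Big)^{k/2}I_k\big(2\sqrt{\xi\eta}\big)\qquad(\beta=2). \tag{1.4}$$

Its derivation uses the Harish-Chandra–Itzykson–Zuber integral, which has no elementary counterpart for general $\beta$.

Much less has been published for other $\beta$. French et al. [7] wrote a hierarchy of equations for the correlation functions, and perturbation theory covers small $\Lambda$ [7, 8]. For $\beta=1$, Datta and Kunz [9] reduced the generating function to integrals over elliptic functions, without extracting the correlations. A recent study [10] treats the form factors for $\beta=1,4$ numerically.

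For general $\beta$, Forrester and Nagao [11] computed correlations between initial levels and one later level, but not between two levels at the same coupling. The infinite dynamics has been constructed for $\beta\ge1$ [12, 13], and equilibrium statistics is established when $\lambda$ grows as a power of $N$ [14]. We know of no formula for the crossover correlations at general $\beta$.

Here we treat every $\beta>0$, assuming only that the Fourier transform of $p$ is integrable. We obtain three results.

* The spectrum near a fixed energy converges in law. After unfolding, the limit depends only on $\beta$ and $\Lambda$. All its correlation functions are given by one convergent series, Eq. (2.11).
* The form factor is an entire function of $\xi$ and $\eta$, whose Taylor coefficients are explicitly defined polynomials in $\beta$, Eq. (3.4). This extends (1.4) to all $\beta$.
* As $\Lambda\to\infty$, correlations of every order approach those of the $\mathrm{Sine}_\beta$ process with a correction of order $\Lambda^{-2}$, which we find exactly, Eq. (4.7).

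There are two limitations. We do not reduce the full series to known special functions. The third result is proved only for test functions whose Fourier support lies within a small fixed fraction of the Heisenberg time.

We evolve observables rather than probabilities, which amounts to using the adjoint of the hierarchy of [7]. The action of the generator on symmetrized exponentials goes back to Sutherland [15]. The new ingredients are a norm in which this evolution is bounded, a continuity property at zero total momentum, and an estimate uniform in the coupling. The mechanism behind the third result is that of long-time tails in fluids [16]. A correction of similar form appears in the $1/N^2$ expansion of the circular ensembles [17].

## 2. EVOLUTION OF OBSERVABLES AND THE LIMITING PROCESS

Fix an energy $E$ with $\rho=p(E)>0$, and set

$$\theta=\beta/2,\qquad \mu=2\pi\rho,\qquad t=\lambda^2/2,\qquad x_i=N(E_i-E).$$

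The $x_i$ are the positions at time $t$ of the diffusion with generator

$$L=\sum_i\partial_i^2+2\theta\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}. \tag{2.1}$$

By [3], this diffusion exists for every $\theta>0$ and its drift is integrable along the paths, so Itô's formula applies.

For $q\in\mathbb R^n$ write $|q|=\sum_a|q_a|$ and

$$U_n(q)=\sum_{i_1,\dots,i_n\ \text{distinct}}\exp\Big(i\sum_a q_ax_{i_a}\Big),$$

with $U_n=0$ for $n>N$. We start from the elementary identity

$$\frac{\partial_x-\partial_y}{x-y}\big[e^{i(kx+ly)}+e^{i(lx+ky)}\big]=-(k-l)\int_l^k e^{i(vx+(k+l-v)y)}\,dv. \tag{2.2}$$

Apply it to each pair of particles, giving momentum zero to a particle that does not occur in the exponent. This gives

$$\begin{aligned}LU_n(q)={}&-\sum_aq_a^2\,U_n(q)-\theta\sum_{a<b}(q_a-q_b)\int_{q_b}^{q_a}U_n(\dots,v,\dots,q_a+q_b-v,\dots)\,dv\\&-\theta\sum_aq_a\int_0^{q_a}U_{n+1}(\dots,v,\dots,q_a-v)\,dv.\end{aligned} \tag{2.3}$$

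Let $F=(F_n)_{n\ge1}$ be a sequence of bounded symmetric Borel functions that vanish for $|q|>\kappa$, and put $F_0=0$. To it we attach the observable

$$\Phi_F=\sum_n\frac1{n!}\int F_n(q)U_n(q)\,d^nq.$$

Transposing (2.3) gives $L\Phi_F=\Phi_{\mathcal LF}$, where

$$\begin{aligned}(\mathcal LF)_n(q)={}&-\sum_aq_a^2\,F_n(q)-2\theta\sum_{a<b}\int_0^\infty\big(|q_a-q_b|+2s\big)F_n(q^{ab}_s)\,ds\\&-\theta\sum_{a<b}(q_a+q_b)(\operatorname{sgn}q_a+\operatorname{sgn}q_b)\,F_{n-1}(q^{a+b}).\end{aligned} \tag{2.4}$$

In $q_s^{ab}$, the larger of $q_a,q_b$ is raised by $s$ and the smaller is lowered by $s$. In $q^{a+b}$, the two are replaced by their sum. We take $\operatorname{sgn}0=0$.

The second term arises because a pair is produced by every wider pair with the same sum, in either order. The third arises because a pair of equal signs is also produced by splitting its sum. We call the three terms kinetic, exchange and splitting. Note that $\mathcal L$ does not depend on $N$ or $p$.

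All three terms conserve $\sum_aq_a$, and splitting conserves $|q|$. If $q_a$ and $q_b$ have the same sign, the range $s\le\min(|q_a|,|q_b|)$ of the exchange integral also conserves $|q|$, and has total weight $|q_aq_b|$. In all cases the remaining range can be parametrized by $y>0$, so that

$$\text{the weight is }(|q_a|+|q_b|+2y)\,dy,\qquad |q^{ab}_s|=|q|+2y. \tag{2.5}$$

In particular, $\mathcal LF$ again vanishes for $|q|>\kappa$.

We need two properties of $\mathcal L$. First, **$\mathcal L$ is bounded** in each of the norms

$$\|F\|=\sup_{n,q}\frac{|F_n(q)|}{n!\,c^n\,e^{n(1-|q|/\kappa)}},\qquad c>0. \tag{2.6}$$

The kinetic term contributes at most $\kappa^2$ to the operator norm, and splitting at most $2\theta(n-1)|q|/(nc)\le2\theta\kappa/c$. By (2.5), exchange contributes at most

$$2\theta\sum_{a<b}\Big[|q_aq_b|+\int_0^\infty(|q_a|+|q_b|+2y)e^{-2ny/\kappa}dy\Big]\le2\theta\kappa^2\Big(\frac12+\frac12+\frac14\Big).$$

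Therefore

$$\|\mathcal L\|\le M=\Big(1+\frac{5\theta}2\Big)\kappa^2+\frac{2\theta\kappa}c, \tag{2.7}$$

and $F(t)=e^{t\mathcal L}F$ satisfies

$$|F_n(q,t)|\le n!\,(ec)^ne^{tM}\|F\|. \tag{2.8}$$

Second, **$\mathcal L$ preserves continuity at the points of zero total momentum**, $\sum_aq_a=0$. This is clear for the kinetic term, and follows by dominated convergence for exchange. The splitting term equals

$$-\theta\sum_b\operatorname{sgn}q_b\sum_{a\ne b}(q_a+q_b)F_{n-1}(q^{a+b}).$$

At a point of zero total momentum, each inner sum is continuous. If $q_b=0$ there, the inner sum equals $\sum_aq_a$ times a single value of $F_{n-1}$, so it vanishes. The jump of $\operatorname{sgn}q_b$ is therefore harmless. By (2.7), $e^{t\mathcal L}$ preserves this continuity too.

Now let $f$ be a symmetric Schwartz function of $m$ variables, of the form

$$f(x)=\frac1{m!}\int F_m(q)e^{iq\cdot x}d^mq,\qquad F_m\in C_c^\infty, \tag{2.9}$$

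and take the other components of $F$ to be zero. Then $\Phi_F$ is the sum of $f$ over $m$-tuples of distinct levels, and $\|F\|$ is finite for every $c$.

The functions $\Phi_{F(t)}$ are smooth and symmetric with bounded derivatives. Hence $\Phi_{F(t-s)}(x(s))$ is a martingale for $0\le s\le t$. The initial levels are independent, so with $\hat p_E(y)=\int p(a)e^{iy(a-E)}da$ we get the exact formula

$$\langle\Phi_F\rangle_t=\sum_n\frac{N(N-1)\cdots(N-n+1)}{N^n\,n!}\int F_n(y/N,t)\prod_{a=1}^n\hat p_E(y_a)\,d^ny. \tag{2.10}$$

Choose $c$ so that $ec\|\hat p_E\|_1=\frac12$. By (2.8), the $n$-th term is at most $2^{-n}e^{tM}\|F\|$, uniformly in $N$. Since $F_n(\cdot,t)$ is continuous at the origin and $\int\hat p_E=\mu$, dominated convergence gives

$$\boxed{\ R(f):=\lim_{N\to\infty}\Big\langle\sum_{\text{distinct}}f(x_{i_1},\dots,x_{i_m})\Big\rangle=\sum_{n\ge1}\frac{\mu^n}{n!}\big(e^{t\mathcal L}F\big)_n(0).\ } \tag{2.11}$$

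As $c$ is arbitrary in (2.8), the double series in $\mu$ and $t$ converges absolutely everywhere.

To obtain convergence in law, choose a Schwartz function $w\ge0$ with compactly supported Fourier transform and $w\ge1$ on $[-1,1]$. Take $f=\prod_aw((x_a-x_0)/\sqrt m)$. Then $\kappa\le C\sqrt m$, $M\le Cm$ and $\|F\|\le(C\sqrt m)^m$. By (2.10), the $m$-th factorial moment of the number of levels in any unit interval is at most $(C'\sqrt m)^m$, uniformly in $N$.

These bounds give tightness and uniform integrability. With Hölder's inequality, they also control the tails of Schwartz test functions. Every limit process thus has tempered correlation measures satisfying (2.11). The functions (2.9) are dense among symmetric Schwartz functions, so they determine these measures. By the moment bound, the measures determine the law.

Hence **for every $\beta>0$ the rescaled spectrum converges in law, and (2.11) gives all the correlation functions of the limit.** The moment bound also shows that the inclusion–exclusion series for gap probabilities converges.

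The right side of (2.11) involves $F$ only at zero total momentum, so the limit is translation invariant. For $m=1$ it gives the density $\rho$. Finally, if $F^\gamma(q)=F(q/\gamma)$, then (2.4) gives

$$(\mathcal L^jF^\gamma)_n(0)=\gamma^{2j-n+m}(\mathcal L^jF)_n(0). \tag{2.12}$$

Taking $\gamma=\rho$ shows that the unfolded points $\rho x_i$ depend on $\rho$ and $t$ only through $\Lambda^2=2t\rho^2$.

## 3. THE SPECTRAL FORM FACTOR

Write the limiting two-point function as $\rho^2[1-Y(\rho(x-x'))]$, and let $S(u)=\int Y(r)e^{iur}dr$, at first as a distribution. For $m=2$ and $\varphi(k)=F_2(k,-k)$, this definition means

$$R(f)=\frac{\mu^2}2\varphi(0)-\mu\int_0^\infty\varphi(k)S(k/\rho)\,dk. \tag{3.1}$$

The term of order $t^0$ in (2.11) is the first term of (3.1).

Consider the term of order $t^j$, with $j\ge1$. Reaching the component $n$ requires $n-2$ splittings. The last operation must be an exchange, because the other two terms of (2.4) vanish at the origin. Thus only $2\le n\le j+1$ contributes.

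The map $\varphi\mapsto(\mathcal L^jF)_n(0)$ is integration against a locally finite signed measure on $[0,\infty)$. By (2.12), this measure is homogeneous of degree $d=2j-n+2>0$. It follows that

$$(\mathcal L^jF)_n(0)=d\,P_{n,j}\int_0^\infty\varphi(k)k^{d-1}dk,\qquad P_{n,j}=(\mathcal L^j\mathbf 1)_n(0). \tag{3.2}$$

Here $\mathbf 1$ is the sequence whose only nonzero component, $n=2$, is the indicator function of $|q|\le2$.

Each $P_{n,j}$ is a finite sum of integrals of polynomials over rational polytopes. It is therefore a polynomial in $\theta$ with rational coefficients. Its degree is at most $j$, and it is divisible by $\theta^{n-1}$. By (2.7), with $\kappa=2$ and $c=1$,

$$|P_{n,j}|\le n!\,e^n(4+14\theta)^j. \tag{3.3}$$

Insert (3.2) in (2.11), put $n=b+1$ and $j=a+b$, and compare with (3.1). For $u=k/\rho$ we have $\xi=2tk^2$ and $\eta=2\theta\mu tk$. We obtain

$$\boxed{\ S=\sum_{a\ge0}\sum_{b\ge1}s_{ab}\,\xi^a\eta^b,\qquad s_{ab}=-\frac{(2a+b+1)\,P_{b+1,\,a+b}}{2^{a+b}\,\theta^b\,(b+1)!\,(a+b)!}.\ } \tag{3.4}$$

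This is the extension of (1.4). **For every $\beta>0$, the form factor is the entire function (3.4) of $\xi$ and $\eta$.** The coefficient $s_{ab}$ is a rational polynomial in $\beta$ of degree at most $a$. By (3.3), $|s_{ab}|\le C_\beta^{a+b}/(a+b)!$, which bounds the error of any truncation at any coupling.

Several infinite families of terms can be summed. For $b=1$, only the component $n=2$ matters. Writing $F_2(s)$ for $F_2(s,-s)$, we have

$$(\mathcal LF)_2(s)=-2s^2F_2(s)-4\theta\int_s^\infty yF_2(y)\,dy.$$

Consequently, for $l\ge1$,

$$\int_0^\infty s^{2l-1}(\mathcal LF)_2\,ds=-2\Big(1+\frac\theta l\Big)\int_0^\infty s^{2l+1}F_2\,ds.$$

Iteration gives $s_{a1}=(-1)^a(1+\theta)_a/[a!(a+1)!]$, that is,

$$S=\eta\;{}_1F_1(1+\theta;2;-\xi)+O(\eta^2). \tag{3.5}$$

To go further, we first sum over the powers of $\mu$. For $n\ge0$ and zero total momentum, define

$$G_n(q,t)=\sum_{l\ge0}\frac{\mu^l}{l!}F_{n+l}(q,0^l,t), \tag{3.6}$$

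where $0^l$ stands for $l$ zeros. These functions are continuous, and

$$G_0=R(f),\qquad G_2(0,0,t)=\partial_\mu^2G_0. \tag{3.7}$$

Evaluate (2.4) at $(q,0^l)$, and separate the pairs that contain none, one or two of the added zeros. Summing over $l$ gives

$$\begin{aligned}\partial_tG_n={}&(\mathcal LG)_n-\theta\mu|q|G_n-2\theta\mu\sum_a\int_0^\infty(|q_a|+2s)\,G_{n+1}(q^a_s)\,ds\\&-2\theta\mu^2\int_0^\infty s\,G_{n+2}(q,s,-s)\,ds.\end{aligned} \tag{3.8}$$

Here $q^a_s=(q_1,\dots,q_a\pm s,\dots,q_n,\mp s)$, with the upper signs when $q_a\ge0$. In particular,

$$\partial_tG_0=-2\theta\mu^2\int_0^\infty s\,G_2(s,-s,t)\,ds. \tag{3.9}$$

Take $m=2$ and expand in $\theta$ at fixed $v=\theta\mu$, order by order in $t$. By (3.6), $G_n=O(\theta^{n-2})$ for $n\ge2$. To lowest order, $G_2=\varphi(s)e^{-(2s^2+2vs)t}$, and (3.9) gives

$$S\big|_{\theta=0}=\frac{\eta}{\xi+\eta}\big(1-e^{-\xi-\eta}\big). \tag{3.10}$$

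The rest of the terms linear in $\xi$ carry one extra factor $\theta$ and no kinetic factor, so to find them we drop the kinetic term. With $w=|q|/2$, the leading orders are

$$G_n=(-2\theta tw)^{n-2}\varphi(w)e^{-2vwt},\qquad n=2,3,4.$$

By (3.8), the first correction $g(s,t)$ to $G_2$ satisfies

$$(\partial_t+2vs)g=\theta\int_s^\infty\varphi(w)e^{-2vwt}\big[-4w+8vtw(2w-s)-8v^2t^2w^2(w-s)\big]dw.$$

Differentiation shows that the solution vanishing at $t=0$ is

$$g=4\theta t\int_s^\infty(vwt-1)\,w\,\varphi(w)e^{-2vwt}dw.$$

Through (3.9), it adds $-\frac12\theta\xi\eta e^{-\eta}$ to $S$. Together with (3.10), this gives

$$S=1-e^{-\eta}+\xi\Big[\Big(1-\frac{\beta\eta}4\Big)e^{-\eta}-\frac{1-e^{-\eta}}\eta\Big]+O(\xi^2). \tag{3.11}$$

For $\beta=2$, both (3.5) and (3.11) agree with the expansion of (1.4). For general $\beta$, they supply all terms of total degree at most three:

$$S=\eta-\frac{\eta^2}2-\frac{1+\theta}2\xi\eta+\frac{\eta^3}6+\frac{2+3\theta}6\xi\eta^2+\frac{(1+\theta)(2+\theta)}{12}\xi^2\eta+\cdots$$

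## 4. CORRELATION FUNCTIONS. WEAK AND STRONG COUPLING LIMITS

At any coupling, (3.4) gives

$$S(u)=\pi\beta\Lambda^2|u|+O(u^2). \tag{4.1}$$

Tested against slowly varying functions with compactly supported Fourier transform, $Y$ therefore has zero integral and the tail $-\beta\Lambda^2/r^2$. The **attraction of distant levels** found in [6] thus holds for every $\beta$.

As $\Lambda\to0$ with $\Lambda u$ fixed, $S/\eta$ tends to the Kummer function in (3.5). This is the two-level regime of [7, 8]. As $\Lambda\to\infty$ with $\Lambda^2u$ fixed, (3.11) gives $S\to1-e^{-\eta}$. On the scale $r\sim\Lambda^2$ this corresponds to

$$Y(r)\simeq\delta(r)-\frac{\beta\Lambda^2}{r^2+(\pi\beta\Lambda^2)^2}. \tag{4.2}$$

The limit $\Lambda\to\infty$ on the scale of the level spacing is harder, since it cannot be taken term by term. Let $f$ be as in (2.9), for any $m$. In the Appendix we find an absolute constant $\epsilon>0$ such that, if $\kappa\le\epsilon\mu$, then

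$$|G_n(q,t)|\le C\,n!\Big(\frac{48}\mu\Big)^n\Big(\frac\kappa{|q|}\Big)^{n/8}e^{-\theta\mu|q|t/2}\qquad(q\ne0,\ t\ge0). \tag{4.3}$$

The constant $C$ is locally uniform in $\mu$. We also show there that

$$\lim_{t\to\infty}G_0(t)=R_\beta(f;\rho), \tag{4.4}$$

where $R_\beta(f;\rho)$ is the integral of $f$ against the $m$-point function of the $\mathrm{Sine}_\beta$ process of density $\rho$.

Assume $\kappa<\epsilon\mu$, and write (3.8) at $q=(s,-s)$, $s\ge0$, as

$$\partial_tG_2=-(2s^2+2\theta\mu s)G_2+J(s,t).$$

The splitting term vanishes here. The source $J$ is continuous in $s$, and involves only $G_2$, $G_3$ and $G_4$, at points with $|q|=2w\ge2s$. By (4.3),

$$|J(s,t)|\le C\int_s^{\kappa/2}w^{1/2}e^{-\theta\mu wt}dw\le C'e^{-\theta\mu st/2}(1+t)^{-3/2}. \tag{4.5}$$

Duhamel's formula reads

$$G_2(s,-s,t)=e^{-(2s^2+2\theta\mu s)t}G_2(s,-s,0)+\int_0^te^{-(2s^2+2\theta\mu s)(t-t')}J(s,t')\,dt'.$$

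With (4.5), it has three consequences.

First, $|G_2(s,-s,t)|\le Ce^{-\theta\mu st/2}$.

Second, $G_2(0,0,t)$ converges as $t\to\infty$ to a limit $\Gamma$, locally uniformly in $\mu$. By (3.7) and (4.4), $R_\beta$ is twice continuously differentiable in $\mu$, and $\Gamma=\partial_\mu^2R_\beta$.

Third, dominated convergence gives $G_2(\sigma/t,-\sigma/t,t)\to e^{-2\theta\mu\sigma}\Gamma$ for each $\sigma\ge0$.

We now put $s=\sigma/t$ in (3.9). The first consequence allows us to take the limit under the integral:

$$t^2\,\partial_tG_0\to-2\theta\mu^2\,\Gamma\int_0^\infty\sigma e^{-2\theta\mu\sigma}d\sigma=-\frac{\Gamma}{2\theta}. \tag{4.6}$$

Integrating from $t$ to infinity, and returning to $\lambda$ and $\rho$, we find

$$\boxed{\ R(f)=R_\beta(f;\rho)+\frac1{2\pi^2\beta\lambda^2}\,\frac{\partial^2}{\partial\rho^2}R_\beta(f;\rho)+o(\lambda^{-2}).\ } \tag{4.7}$$

**This holds as $\lambda\to\infty$, for every $\beta>0$ and every $m$, whenever the Fourier transform of $f$ is supported in $\sum_a|q_a|<2\pi\epsilon\rho$.** To this order, the spectrum behaves as a $\mathrm{Sine}_\beta$ process whose density fluctuates with relative variance $1/(\pi^2\beta\Lambda^2)$.

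For $m=2$, let $S_\beta$ be the equilibrium form factor. Equations (3.1) and (4.7) give

$$S(u)=S_\beta(u)+\frac{u^2S_\beta''(u)}{2\pi^2\beta\Lambda^2}+o(\Lambda^{-2}), \tag{4.8}$$

in the sense of distributions on $0<|u|<\pi\epsilon$. In the orthogonal case, $S_1=1-2\zeta+\zeta\log(1+2\zeta)$ with $\zeta=|u|/2\pi$ [18]. The correction is then

$$\frac{2\zeta^2(1+\zeta)}{\pi^2\Lambda^2(1+2\zeta)^2}.$$

In the unitary case $S_2$ is linear and the correction in (4.8) vanishes. The algebraic relaxation of the form factor at these values of $u$ is therefore invisible at $\beta=2$.

In real space, for $\beta=2$, the correction in (4.7) to the unfolded two-point function is $(1-\cos2\pi r)/(2\pi^2\Lambda^2)$. Its two parts match, at order $\Lambda^{-2}$, the Lorentzian term and the Gaussian damping of the oscillations found in [6]. This suggests that (4.7) holds without the restriction on the support, but we have not proved this.

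## Appendix

**Proof of (4.3).** Let $q\ne0$ have zero total momentum, and put $z=|q|$ and $z'=z+2y$. Write (3.8) as $\partial_tG_n=-DG_n+J_n$, where $D=\sum_aq_a^2+\theta\mu z$. We shall use only the bound $D\ge\frac34\theta\mu z$.

Suppose that $|G_n(q,t)|\le g_n(|q|,t)$ for all $n$ and all $q\neq0$. By (2.5),

$$\begin{aligned}|J_n|\le{}&2\theta nz\,g_{n-1}(z)+\theta z^2g_n(z)\\&+2\theta\int_0^{(\kappa-z)/2}\Big[(nz+n^2y)g_n(z')+\mu(z+2ny)g_{n+1}(z')+\mu^2y\,g_{n+2}(z')\Big]dy.\end{aligned} \tag{A.1}$$

Take $g_n=XV_n$, where $X$ is a constant and

$$V_n(z,t)=n!\,(48/\mu)^n(\kappa/z)^{n/8}e^{-\theta\mu zt/2}.$$

For $y\ge0$, the time integrals in Duhamel's formula satisfy

$$\int_0^te^{-D(t-t')}e^{-\theta\mu z't'/2}dt'\le\frac{e^{-\theta\mu zt/2}}{\theta\mu}\min\Big(\frac4z,\frac1y\Big)\le\frac{6\,e^{-\theta\mu zt/2}}{\theta\mu z'}.$$

After this integration, and after division by $XV_n(z,t)$, the first two terms of (A.1) contribute at most $1/4$ and $6\kappa/\mu$.

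For the integral term, put $\omega=z/z'$, so that $y/z'=(1-\omega)/2$. Its contribution is at most

$$\frac{C_1}\mu\int_0^{(\kappa-z)/2}\big[n+n^2(1-\omega)\big]\,\omega^{n/8}\Big(\frac\kappa{z'}\Big)^{1/4}dy\le\frac{17C_1}\mu\int_0^{(\kappa-z)/2}n\,\omega^{n/16}\Big(\frac\kappa{z'}\Big)^{1/4}dy, \tag{A.2}$$

where $C_1$ is an absolute constant and we used $n(1-\omega)\omega^{n/16}\le16$.

The last integral is at most $22\kappa$. For $n\le32$, use $\omega\le1$. For $n>32$, use $(\kappa/z')^{1/4}\le(\kappa/z)^{1/4}$ and integrate $\omega^{n/16}$ to infinity.

The total contribution is thus at most $\frac14+C_2\kappa/\mu$, with $C_2$ absolute. Choose $\epsilon\le\frac14$ with $C_2\epsilon\le\frac14$.

Let $X_T$ be the supremum of $|G_n|/V_n$ over all $n$, all $q\ne0$ and all $t\le T$. It is finite, by (3.6) and (2.8) with $c$ small. We have shown that $X_T\le X_0+\frac12X_T$, so $X_T\le2X_0$ for all $T$. Only the components $n\le m$ are nonzero at $t=0$, so $X_0$ is locally bounded in $\mu$. This proves (4.3).

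**Proof of (4.4).** Consider the circular $\beta$-ensemble of $N$ points on a circle of length $N/\rho$, and put $h=\mu/N$. Its density is proportional to $\prod_{i<j}|\sin\frac h2(x_i-x_j)|^\beta$. As $N\to\infty$, it converges in law to $\mathrm{Sine}_\beta$ with density $\rho$ [19, 20].

Let $L_h$ be the operator (2.1) with $1/x$ replaced by $\frac h2\cot\frac{hx}2$. Integration by parts gives $\langle L_h\Phi\rangle=0$ for every symmetric trigonometric polynomial $\Phi$. Summing a geometric series shows that (2.2), and hence (2.3), hold on the circle for momenta in $h\mathbb Z$, with the integrals replaced by the trapezoidal rule of step $h$.

We remove zero momenta by means of $U_{n+1}(q,0)=(N-n)U_n(q)$, with $U_0=1$. Thus we consider observables

$$\Phi(t)=\sum_{n\ge0}\frac{h^n}{n!}\sum_qG^h_n(q,t)U_n(q),$$

where $q\in(h\mathbb Z\setminus\{0\})^n$, $\sum_aq_a=0$ and $|q|\le\kappa$. In particular $nh\le\kappa\le\mu/4$.

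Transposing as before, $\partial_t\Phi=L_h\Phi$ holds if $G^h$ solves (3.8) with three changes:

1. Each integral over $s$ becomes the sum $h\sum_{s=h,2h,\dots}$, omitting a value at which an argument of $G^h$ vanishes.
2. The factor $\mu$ becomes $\mu-nh$, and $\mu^2$ becomes $(\mu-nh)(\mu-(n+1)h)$.
3. The endpoints of the trapezoidal rule in the exchange term add $-\theta h\sum_{a<b}|q_a-q_b|\,G^h_n$.

For $\Phi(0)$ take the sum of the periodization of $f$ over distinct points. By rotation invariance we may keep only its part of zero total momentum. Poisson summation gives, for $n\le m$,

$$G_n^h(q,0)=\frac{h^{m-n}(N-n)!}{(m-n)!\,(N-m)!}\,F_m(q,0^{m-n}).$$

The difference between this and $G_n(q,0)$ tends to zero uniformly in $q$ as $N\to\infty$.

The proof of (4.3) applies to $G^h$, uniformly in $N$. Indeed, the damping still satisfies $D\ge\frac34\theta\mu z$. The exchange sum that conserves $|q|$ still has weight at most $|q_aq_b|$. The last integrand in (A.2) decreases with $y$, so its Riemann sum is bounded by its integral.

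The discrete form of (3.9) therefore gives

$$|\partial_tG_0^h|\le Ch\sum_ss^{3/4}e^{-\theta\mu st}\le C'(1+t)^{-7/4}.$$

At fixed $N$, all components except $G^h_0$ tend to zero as $t\to\infty$, while $\langle\Phi(t)\rangle$ is constant. Hence, uniformly in $N$,

$$\big|\langle\Phi(0)\rangle-G_0^h(t)\big|\le C(1+t)^{-3/4}. \tag{A.3}$$

Next, $G_0^h(t)\to G_0(t)$ at fixed $t$. To see this, note that the discrete generator is bounded in the norm (2.6), uniformly in $N$. Its diagonal and splitting terms are bounded, as is the exchange term that conserves $|q|$. The other summands are at most $C(n+1)e^{-ny/\kappa}$ with $y\le\kappa/2$, so their Riemann sums are bounded.

The Taylor series in $t$ thus converge uniformly in $N$. Their $j$-th coefficients involve only the components $n\le m+j$. They converge, by induction on $j$, because Riemann sums of continuous compactly supported functions converge uniformly.

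Finally, apply (A.3) at $t=0$ to $f=\prod_aw(x_a)$, where $w\ge0$, $w\ge1$ on $[0,1]$, and $w$ has bandwidth less than $\epsilon\mu/m$. This bounds every moment of the number of points in a unit arc, uniformly in $N$. Convergence in law then implies $\langle\Phi(0)\rangle\to R_\beta(f;\rho)$ for each $f$ under consideration. Letting $N\to\infty$ and then $t\to\infty$ in (A.3) proves (4.4).
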